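\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\poly}{\operatorname{poly}}

\title{Dividing Good and Better Items at Half-Integer Ratios\\ and Among Unequal Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods and submodular valuations whose marginal values are $1$ or $c$. Cousins, Viswanathan and Zick showed how to optimize symmetric justice criteria when $c$ is an integer. We determine the full tractable range. If $2c$ is an integer, one polynomial-time algorithm handles every criterion that respects Lorenz dominance, including Nash welfare, leximin and $p$-mean welfare. For every other real $c>1$, Nash welfare and leximin are NP-hard. This settles a question of Fitzsimmons, Viswanathan and Zick. For integer ratios we also remove symmetry. Each agent may have her own ratio $c_i\le c$ and her own concave contribution to welfare, and an optimum can be found in $2^{O(c)}$ times polynomially many steps. The exponential dependence on $c$ is necessary for weighted Nash welfare, while weighted leximin takes polynomial time.
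\end{abstract}

\section{Introduction}

Exact algorithms for fair allocation are known only for narrow classes of valuations. One of the richest is the class of \emph{bivalued submodular} valuations, where each marginal value is $a$ or $b$ and marginal values never increase as a bundle grows. Write $c=b/a$. The main theorem of Cousins, Viswanathan and Zick \cite{CVZ} says that their Bivalued Yankee Swap optimizes a broad family of justice criteria in polynomial time.

That theorem requires $c$ to be an integer. It also requires the agents to share the ratio $c$ and to be treated symmetrically, which excludes entitlements. We ask how far these hypotheses can be removed.

\subsection{Our Contributions}

Our first result identifies the tractable ratios.

\begin{theorem*}[Informal]
If $2c$ is an integer, we can compute in polynomial time at most $m+1$ allocations of the $m$ goods such that every allocation is Lorenz dominated by one of them. For every other real $c>1$, maximizing Nash welfare is NP-hard.
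\end{theorem*}

The list contains an optimum for every criterion treated in \cite{CVZ}, and no gain function is needed. We do not reproduce their rule for breaking ties among optima. Our second result concerns unequal agents.

\begin{theorem*}[Informal]
If agent $i$ has an integer ratio $c_i\le c$, then any sum of agent-specific nondecreasing concave functions of the utilities can be maximized in $2^{O(c)}\poly(n,m)$ steps. Weighted Nash welfare requires $2^{\Omega(c)}$ value queries, even with a common ratio.
\end{theorem*}

Table~\ref{tab} summarizes the results. We do not resolve asymmetric criteria at a common half-integer ratio.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Ratios & Justice criterion & Complexity\\
\midrule
common, $2c\in\Z$ & any Lorenz monotone & polynomial (Theorem~\ref{thm:half})\\
common, $2c\notin\Z$ & Nash, leximin & NP-hard (Theorem~\ref{thm:np})\\
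integers $c_i\le c$ & any separable concave & $2^{O(c)}\poly(n,m)$ (Theorem~\ref{thm:asym})\\
common integer $c$ & weighted Nash & $\Omega(2^c/c^3)$ queries (Theorem~\ref{thm:lb})\\
arbitrary integers $c_i$ & weighted leximin & polynomial (Theorem~\ref{thm:lex})\\
$c_i\in\{3/2,2\}$ & Nash & superpolynomial queries (Proposition~\ref{prop:mixed})\\
\bottomrule
\end{tabular}
\caption{Summary of results.}\label{tab}
\end{table}

\subsection{Our Techniques}

At a half-integer ratio, the parity of an agent's number of high valued goods matters. This leads to a matroid parity problem, which is intractable for general oracle matroids \cite{Lov,JK}. Our instances are special because each parity constraint concerns a whole bundle. We show that they can be solved by shrinking blossoms, whatever the agents' matroids are.

For unequal agents we guess the level to which low valued goods raise each agent. What remains is to find a most profitable matroid basis of a prescribed weight. We sweep a Lagrange multiplier and show, by a zero-sum argument, that at some point the greedy basis is within $O(c)$ exchanges of the optimum.

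\subsection{Related Work}

The closest work is that of Akrami et al.\ \cite{Akr}; see also \cite{Meh}. For \emph{additive} valuations and Nash welfare, they give a polynomial algorithm when $2c\in\Z$ and prove NP-hardness for the other rational $c$. We borrow their idea that only three consecutive utility levels need a parity computation, which in their case is a graph factor problem. Theorem~\ref{thm:np} adapts their reduction to irrational ratios. Fitzsimmons, Viswanathan and Zick \cite{FVZ} pose the submodular half-integer case as an open problem. Weighted criteria are tractable for binary valuations \cite{ST,VZ}. We know of no earlier exact algorithm for them in the bivalued setting.

Our blossom algorithm follows the approach of Makai, Pap and Szab\'o \cite{MPS} to polymatroids without double circuits. Eisenbrand, Rohwedder and W\k{e}grzycki \cite{ERW} give a fixed-parameter algorithm for finding a basis of exact weight, without profits. Liu, Oki and Xu \cite{LOX} prove a proximity theorem with costs for group-labeled bases, using the Kemperman--Scherk theorem. Lemma~\ref{lem:moves} belongs to the same circle of ideas, which goes back to Schrijver and Seymour \cite{SS}. Our query lower bounds use the hidden bases of \cite{Lov,JK,DKS}.

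\section{Preliminaries}

There are agents $N=[n]$ and a set $G$ of $m$ goods. Agent $i$ has a submodular valuation $v_i$ with $v_i(\emptyset)=0$ and all marginal values in $\{1,c_i\}$, where $c_i>1$. It is given by a value oracle. As observed in \cite{CVZ},
\[
v_i(S)=|S|+(c_i-1)\beta_i(S),
\]
where $\beta_i$ is a matroid rank function. A bundle is \emph{clean} for $i$ if it is independent in this matroid. We write $\chi_i$ for a unit vector, $x(S)=\sum_{i\in S}x_i$, $|x|$ for the sum of all entries of $x$, and $t^+=\max\{t,0\}$.

\subsection{Justice Criteria}

A vector $u$ \emph{Lorenz dominates} $u'$ if, for every $j$, the $j$ smallest entries of $u$ sum to at least as much as those of $u'$. For integer vectors with equal sums, this holds exactly when $\Phi_\tau(u)\le\Phi_\tau(u')$ for all $\tau\in\Z$ \cite{MOA}, where
\[
\Phi_\tau(u)=\sum_i(u_i-\tau)^+ .
\]
A criterion is \emph{Lorenz monotone} if it weakly prefers $u$ to $u'$ whenever $u$ Lorenz dominates $u'$. It is \emph{separable concave} if it maximizes $\sum_if_i(u_i)$, where each $f_i:\Z_{\ge0}\to\R$ is nondecreasing and has nonincreasing increments. We count evaluations, additions and comparisons of values of the $f_i$ as single steps.

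\subsection{Packings and Plans}

Let $(r_v)_{v\in V}$ be matroid rank functions on a set $E$, and call the members of $V$ \emph{nodes}. A \emph{packing} is a family of disjoint sets $I_v$, each independent for its node. A vector is \emph{feasible} if it lists the sizes of the sets in a packing. We use three standard facts \cite{Sch,Mur}.

\begin{description}
\item[(M1)] The largest total size of a packing that uses only the nodes in $S$ is
\[
\rho(S)=\min_{W\subseteq E}\Big(|W|+\sum_{v\in S}r_v(E\setminus W)\Big).
\]
The function $\rho$ is monotone and submodular. A vector $x\in\Z^V_{\ge0}$ is feasible iff $x(S)\le\rho(S)$ for all $S$, and all maximal feasible vectors have size $\rho(V)$. We can test feasibility and find a corresponding packing in polynomial time.
\item[(M2)] Let $\B_H$ be the set of feasible vectors of size $H$. If $h,h'\in\B_H$ and $h_i>h'_i$, there is $j$ with $h_j<h'_j$ such that both $h-\chi_i+\chi_j$ and $h'+\chi_i-\chi_j$ lie in $\B_H$. A separable convex function on $\B_H$ is minimized at any point that no single exchange $h-\chi_i+\chi_j$ improves.
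\item[(M3)] A most profitable common basis of two matroids can be found in polynomially many steps, using only additions and comparisons of profits.
\end{description}

A \emph{plan} is a pair $(h,l)$ in which $h$ is feasible for $(\beta_i)_{i\in N}$, $l\in\Z^N_{\ge0}$, and $|h|+|l|=m$. Its \emph{nominal utilities} are $c_ih_i+l_i$. This is a numerical form of the decomposition in \cite{CVZ}.

\begin{obs}\label{obs:plan}
Every plan yields an allocation that gives each agent at least her nominal utility. Every allocation of all the goods has exactly the nominal utilities of some plan.
\end{obs}
\begin{proof}
Given a plan, allocate clean bundles of sizes $h_i$, then give $l_i$ of the remaining goods to each $i$. Given an allocation $X$, take $h_i=\beta_i(X_i)$ and $l_i=|X_i|-h_i$.
\end{proof}

All our criteria are monotone, so it suffices to optimize over plans.

\section{Clean Allocations with Parity Constraints}

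A vector or packing is \emph{even} if all its entries or set sizes are even.

\begin{theorem}\label{thm:even}
For arbitrary matroids given by rank oracles, an even packing of maximum total size can be computed in polynomial time.
\end{theorem}

We first treat \emph{graph-like} instances, in which each element is a non-loop at no more than two nodes. We call these nodes its \emph{ends}.

\subsection{Overlapping Circuits}

For $y\in\Z^V_{\ge0}$, put $\ex_y(S)=y(S)-\rho(S)$. This function is supermodular. A \emph{circuit} of $y$ is a minimal set $S$ with $\ex_y(S)>0$. Since $\rho$ is monotone, $y$ is positive on each of its circuits.

\begin{lemma}\label{lem:overlap}
In a graph-like instance, suppose that $\ex_y\le2$ everywhere and that two distinct circuits $C_1,C_2$ of $y$ intersect. Then some node lies in every circuit of $y$.
\end{lemma}
\begin{proof}
Let
\[
\varphi(S,W)=\sum_{v\in S}\big(y_v-r_v(E\setminus W)\big)-|W|,
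\]
so that $\ex_y(S)=\max_W\varphi(S,W)$. Each summand is nondecreasing and supermodular in $W$. Hence $\varphi$ is supermodular on pairs $(S,W)$, under coordinatewise union and intersection.

For each circuit $C_j$, choose a minimal $W_j$ with $\varphi(C_j,W_j)\ge1$. Every $g\in W_j$ has two ends in $C_j$, since otherwise deleting $g$ from $W_j$ would not decrease $\varphi$.

Some $g\in W_1$ has one end $v\in C_1\cap C_2$ and its other end in $C_1\setminus C_2$. Otherwise $W_1$ would split into sets $W',W''$ with
\[
\varphi(C_1,W_1)=\varphi(C_1\cap C_2,W')+\varphi(C_1\setminus C_2,W'').
\]
The right side is at most $0$, because both node sets are proper subsets of $C_1$. Note that $g\notin W_2$.

Let $C_3\ne C_2$ be any circuit. Since $\ex_y(C_2\cap C_3)\le0$, supermodularity gives $\varphi(C_2\cup C_3,W_2\cup W_3)\ge2$. Applying it again, with $\varphi\le2$, gives
\[
\varphi\big(C_1\cap(C_2\cup C_3),\,W_1\cap(W_2\cup W_3)\big)\ge1+2-2=1 .
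\]
By minimality of $C_1$ and then of $W_1$, we get $W_1\subseteq W_2\cup W_3$. So $g\in W_3$, and therefore $v\in C_3$.
\end{proof}

\subsection{Shrinking Blossoms}

Let $x$ be an even feasible vector of a graph-like instance. We either find a larger one or prove that $x$ is maximum.

To \emph{merge} a set $Z$ of nodes is to replace it by one node that carries the union of their matroids and the value $x(Z)$. The instance remains graph-like, and $\rho$ is unchanged on sets that do not split $Z$. Feasibility tests in a merged instance can be run on the original matroids in polynomial time. Nodes created by merging are \emph{blossoms}, and the others are \emph{plain}. A node $v$ is \emph{open} if $x+\chi_v$ is feasible.

While there is an open plain node $u$, do the following.
\begin{enumerate}
\item If $x+2\chi_u$ is feasible, stop and apply Lemma~\ref{lem:lift} to it repeatedly, undoing all merges.
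\item Otherwise, merge the unique circuit $Z$ of $x+2\chi_u$ into a blossom.
\end{enumerate}

In step 2, the violated sets are the sets $S\ni u$ with $\rho(S)=x(S)+1$. They are closed under intersection, so $Z$ is unique. It consists of the nodes $v$ for which $x+2\chi_u-\chi_v$ is feasible. The new blossom is open because $u$ was, and merging keeps other open nodes open. Thus \emph{every blossom $z$ is open and satisfies $\rho(\{z\})=x_z+1$.} Each merge reduces the number of plain nodes.

Suppose that no plain node is open. Let $T$ be the union of all sets $S$ with $x(S)=\rho(S)$. Then $x(T)=\rho(T)$, and $T$ consists of exactly the plain nodes. Any even feasible vector of the original instance has at most $x(T)$ units on $T$. By parity, it has at most $x_z$ units on the nodes merged into a blossom $z$. So $x$ is maximum.

\begin{lemma}\label{lem:lift}
Let $y$ be even and feasible in the current instance, and equal to $x$ on all blossoms. Then we can find a vector of the same size with the same properties in the instance before the last merge.
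\end{lemma}
\begin{proof}
Let the last merge have used $u$ and $Z$, and work in the instance before it. Let $w$ agree with $x$ on $Z$ and with $y$ elsewhere.

Take any open node $f\in Z$ and write $\ex=\ex_{w+\chi_f}$. We have $\ex(Z)=0$. For every $S$, we have $\ex(S\cap Z)\le0$ because $f$ is open, and $\ex(S\cup Z)\le1$ because $y$ is feasible. Supermodularity gives
\begin{equation}\label{eq:open}
\ex_{w+\chi_f}(S)\le1\qquad\text{for all }S.
\end{equation}

If $w$ is feasible, return it. Otherwise let $C$ be a circuit of $w$. It meets $Z$, because $y$ is feasible. By \eqref{eq:open}, it contains no open node of $Z$. So $u\notin C$, and every node of $C\cap Z$ is plain.

Put $w'=w+2\chi_u$. By \eqref{eq:open}, $\ex_{w'}\le2$. The sets $C$ and $Z$ are distinct intersecting circuits of $w'$. By Lemma~\ref{lem:overlap}, some node $v$ lies in all circuits of $w'$. This node is plain, and $w'_v$ is positive and even. Hence $w'-2\chi_v$ is as required. We find such a $v$ by trying all plain nodes.
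\end{proof}

Starting from $x=0$ and augmenting at most $|E|/2$ times solves the graph-like case.

\subsection{Arbitrary Instances}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Build a graph-like instance with elements $a_{vg}$, $a'_{vg}$ and $p_g$, for $v\in V$ and $g\in E$. It has three kinds of nodes.
\begin{itemize}
\item Node $v$ has a copy of its matroid on $\{a_{vg}:g\in E\}$.
\item Node $(v,g)$ has the free matroid on $\{a_{vg},a'_{vg}\}$.
\item Node $g$ may hold $p_g$ and at most one of the elements $a'_{vg}$.
\end{itemize}
All other elements are loops at these nodes. Put $K=2|V||E|$.

An even packing $(I_v)$ of size $\nu$ gives an even packing of size $K+\nu$, as follows. When $g\in I_v$, give $a_{vg}$ to $v$ and give $p_g,a'_{vg}$ to $g$. Give each remaining node $(v,g)$ both of its elements.

Conversely, take an even packing of the new instance. Let $\alpha$ count the pairs $(v,g)$ in which $v$ holds $a_{vg}$. Let $\gamma$ count those in which $g$ holds $a'_{vg}$, and let $\kappa$ count those in which both happen. At least $\alpha+\gamma-\kappa$ nodes $(v,g)$ are empty. So the packing has size at most
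\[
\alpha+2\gamma+K-2(\alpha+\gamma-\kappa)=K+2\kappa-\alpha .
\]
Giving $g$ to $v$ for each of the $\kappa$ pairs is a packing of the original instance, with at most $\alpha-\kappa$ odd sets. Dropping one element from each odd set leaves an even packing of size at least $2\kappa-\alpha$.
\end{proof}

Let $\gamma_k(t)$ be the distance from $t$ to the set $\{k,k-2,k-4,\dots\}$. From now on, $\B_H$ refers to the matroids $(\beta_i)_{i\in N}$.

\begin{lemma}\label{lem:dist}
If $\B_H\neq\emptyset$ and $k\ge-1$ is an integer, we can minimize $\sum_i\gamma_k(h_i)$ over $\B_H$ in polynomial time.
\end{lemma}
\begin{proof}
Add $m-H$ dummy nodes, each able to hold any one good. The maximal feasible vectors $y$ now have size $m$. Put $k_v=k$ for agents and $k_v=1$ for dummies. We first minimize $\sum_v\gamma_{k_v}(y_v)$ over these $y$.

Let $\epsilon_v\in\{0,1\}$ be the parity of $k_v$. If $\epsilon_v=1$, add an element that is a coloop at $v$ and a loop elsewhere. The maximal feasible vectors become $y+\epsilon$, and
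\[
\gamma_{k_v}(y_v)=y_v+\epsilon_v-2\left\lfloor\tfrac12\min\{y_v+\epsilon_v,\;k_v+\epsilon_v\}\right\rfloor .
\]
It therefore suffices to find a largest even feasible vector below $(k_v+\epsilon_v)_v$ and extend it to a maximal feasible vector. Theorem~\ref{thm:even}, applied to truncated matroids, does this.

If a dummy is empty in the resulting $y$, move a good from some agent to it. The dummy's cost falls by $1$ and the agent's cost rises by at most $1$. We end with an optimal $y$ in which all dummies are full and cost nothing. Its restriction to $N$ is the required minimizer, since every $h\in\B_H$ extends to such a vector.
\end{proof}

\section{Half-Integer Ratios}

\begin{theorem}\label{thm:half}
Suppose that all agents have the same ratio $c$ and that $2c$ is an integer. In time $\poly(n,m,\log c)$, we can compute at most $m+1$ allocations such that every allocation is Lorenz dominated by one of them.
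\end{theorem}

Put $s=2c$ and double all utilities, so that a plan has $u_i=sh_i+2l_i$. Fix $H$ with $\B_H\ne\emptyset$. All plans with $h\in\B_H$ have the same total utility $\sigma=sH+2(m-H)$. We find one that minimizes every $\Phi_\tau$ simultaneously. Writing $\Lambda_\tau=\min_{h\in\B_H}\Phi_\tau(sh)$, each of these plans satisfies
\begin{equation}\label{eq:triv}
\Phi_\tau(u)\ge\max\{\Lambda_\tau,\ \sigma-n\tau\}.
\end{equation}

\subsection{Balanced Vectors and Level Plans}

Call $h\in\B_H$ \emph{balanced above $k$} if there is no feasible exchange $h-\chi_i+\chi_j$ with $h_i\ge k+1$ and $h_j\le h_i-2$. Such exchanges decrease $\sum_ih_i^2$, so at most $m^2$ of them make any vector balanced above $k$.

\begin{lemma}\label{lem:bal}
A vector $h$ is balanced above $k$ iff it minimizes $\Phi_\kappa$ over $\B_H$ for every integer $\kappa\ge k$. In that case, $\Phi_\tau(sh)=\Lambda_\tau$ for all $\tau\ge sk$. Any two such vectors are joined by a sequence of at most $m$ exchanges through such vectors, which can be found in polynomial time.
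\end{lemma}
\begin{proof}
An exchange decreases $\Phi_\kappa$ exactly when $h_i\ge\kappa+1$ and $h_j\le\kappa-1$. So (M2) gives the first claim. Next, $\Phi_\tau(sh)=s\Phi_{\tau/s}(h)$. On integer vectors, $\Phi_{\tau/s}$ is a fixed convex combination of $\Phi_{\lfloor\tau/s\rfloor}$ and $\Phi_{\lceil\tau/s\rceil}$, which gives the second claim.

Finally, apply the exchange in (M2) to distinct vectors $h,h'$ that are balanced above $k$. By convexity, $\Phi_\kappa(h)+\Phi_\kappa(h')$ does not increase, so both new vectors are minimizers. This moves $h$ one step toward $h'$.
\end{proof}

Compute a vector $h^*$ that is balanced above $-1$. Hand out the other $m-H$ goods one at a time, each to an agent of least nominal utility. Let $u^*$ be the result, and put $\theta=1+\min_iu_i^*$. Let $k$ be the largest integer with $k\equiv\theta\pmod2$ and $sk\le\theta$. Then $k\ge-1$.

Call a plan \emph{level} if $h$ is balanced above $k$, every $u_i\ge\theta-1$, and $u_i\le\theta+1$ whenever $l_i>0$. The plan just built is level.

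\begin{obs}\label{obs:level}
A level plan attains \eqref{eq:triv} for every integer $\tau\ne\theta$.
\end{obs}
\begin{proof}
If $\tau\le\theta-1$, then $\Phi_\tau(u)=\sigma-n\tau$. If $\tau\ge\theta+1$, then $\Phi_\tau(u)=\Phi_\tau(sh)=\Lambda_\tau$.
\end{proof}

\subsection{The Middle Level}

In this subsection $s$ is odd, so $u_i\equiv h_i\pmod 2$. Let $o(h)$ be the number of agents with $sh_i<\theta$ and $h_i\not\equiv\theta\pmod2$. Put
\[
\Gamma(h)=\Phi_\theta(sh)+o(h),\qquad \delta=\sigma-n\theta-\Lambda_\theta .
\]
Every plan has $\sum_i|u_i-\theta|\ge\Gamma(h)$. Since $2\Phi_\theta(u)=\sum_i|u_i-\theta|+\sigma-n\theta$, we get
\begin{equation}\label{eq:par}
\Phi_\theta(u)\ge\tfrac12\big(\Gamma(h)+\Lambda_\theta+\delta\big).
\end{equation}

\begin{lemma}\label{lem:level}
Let $h$ be balanced above $k$. Then $o(h)\equiv\delta\pmod2$, and $h$ extends to a level plan iff $o(h)\ge|\delta|$. That plan has $\Phi_\theta(u)=\Lambda_\theta+(o(h)+\delta)/2$.
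\end{lemma}
\begin{proof}
In a level plan, agents with $sh_i>\theta$ have $u_i=sh_i$. The $o(h)$ agents counted above have $u_i=\theta\pm1$, and all others have $u_i=\theta$. Any choice of signs is given by nonnegative integers $l_i$. Its total utility is $n\theta+\Lambda_\theta$ plus the sum of the signs, and this total is congruent to $sH\equiv\sigma$ modulo $2$. The choice is a plan exactly when the signs sum to $\delta$. It then has $(o(h)+\delta)/2$ plus signs.
\end{proof}

\begin{lemma}\label{lem:gamma}
In polynomial time, we can find a vector $\hat h$ that is balanced above $k$ and minimizes $\Gamma$ over $\B_H$.
\end{lemma}
\begin{proof}
Minimize $\sum_i\gamma_k(h_i)$ by Lemma~\ref{lem:dist}, then balance above $k$. Each exchange lowers $\gamma_k(h_i)$ by $1$ and raises $\gamma_k(h_j)$ by at most $1$. So the result $\hat h$ minimizes both $\sum_i\gamma_k(h_i)$ and every $\Phi_\kappa$ with $\kappa\ge k$.

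Write $\Gamma(h)=\sum_ig(h_i)$, where $g(t)=(st-\theta)^++\mathbf 1[st<\theta,\ t\not\equiv\theta]$. For $t\le k$ we have $g(t)=\gamma_k(t)$. From $k$ onward, the increments of $g$ are
\[
\begin{cases}
s(k+1)-\theta,\ s,\ s,\ \dots&\text{if }s(k+1)>\theta,\\
1,\ s(k+2)-\theta-1,\ s,\ \dots&\text{if }s(k+1)<\theta.
\end{cases}
\]
Parity excludes $s(k+1)=\theta$, and $s(k+2)-\theta$ is positive and even. So in both cases the increments are nondecreasing and at least $1$. Those of $\gamma_k$ equal $1$. Hence $g-\gamma_k$ is a nonnegative combination of the functions $(t-\kappa)^+$ with $\kappa\ge k$, and $\hat h$ minimizes $\Gamma$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Observation~\ref{obs:level}, it suffices to find a level plan that minimizes $\Phi_\theta$. If $s$ is even, then all nominal utilities are even and $\theta$ is odd. Thus $\Phi_\theta$ is the average of $\Phi_{\theta-1}$ and $\Phi_{\theta+1}$, and $u^*$ works. Suppose that $s$ is odd.

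\textbf{Case 1: $o(\hat h)\ge|\delta|$.} The level plan of $\hat h$ attains \eqref{eq:par} with the least possible value of $\Gamma$.

\textbf{Case 2: $o(\hat h)<|\delta|$.} By Lemma~\ref{lem:level}, $o(h^*)\ge|\delta|$. Walk from $h^*$ to $\hat h$ as in Lemma~\ref{lem:bal}. Each step changes $o$ by at most $2$ and preserves its parity, so some $h$ on the walk has $o(h)=|\delta|$. Its level plan has $\Phi_\theta(u)=\Lambda_\theta+\delta^+$, which attains \eqref{eq:triv}.

We obtain a plan that Lorenz dominates all plans with the same $H$. Doing this for each $H\le m$ with $\B_H\neq\emptyset$, and applying Observation~\ref{obs:plan}, proves the theorem.
\end{proof}

\section{Unequal Agents}

\begin{theorem}\label{thm:asym}
Suppose that each $c_i$ is an integer, and let $c=\max_ic_i$. Every separable concave criterion can be maximized in $2^{O(c)}\poly(n,m)$ steps.
\end{theorem}

\subsection{Thresholds and Slots}

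Put $\delta_i(u)=f_i(u)-f_i(u-1)$. Order the pairs $(i,u)$ with $1\le u\le c_im+1$ by nonincreasing $\delta_i(u)$, breaking ties by smaller $u$ and then by smaller $i$. Each pair $\xi$ defines a \emph{threshold} $t\in\Z^N_{\ge0}$, where $t_i$ is the number of pairs of agent $i$ that precede $\xi$.

\begin{lemma}\label{lem:thr}
Some optimal plan has nominal utilities $u_i=\max\{c_ih_i,t_i\}$, where $t$ is the threshold of the first pair of the form $(j,u_j+1)$.
\end{lemma}
\begin{proof}
Take $h$ from an optimal plan. By concavity, an optimal $l$ is obtained by selecting the first $m-|h|$ pairs $(i,u)$ with $u>c_ih_i$, and letting $l_i$ count those of agent $i$. All pairs $(i,u)$ before the first unselected such pair have $u\le u_i$, so $t_i\le u_i$. If $l_i>0$, then $(i,u_i)$ was selected, so $t_i=u_i$.
\end{proof}

Fix a threshold $t$ and a size $H$. For $i\in N$ and $k\in[m]$, the \emph{slot} $(i,k)$ is the set of integers in $(c_i(k-1),c_ik]$, labeled by $i$. Its \emph{weight} $d(i,k)\in\{0,\dots,c\}$ is the number of its members that are at most $t_i$. Its \emph{profit} $\pi(i,k)$ is the sum of $\delta_i(u)$ over its members $u>t_i$.

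For a set $B$ of slots, let $B_i$ be the slots of agent $i$. By (M2), the sets $B$ with $(|B_i|)_i\in\B_H$ are the bases of a matroid. Its independence oracle is given by (M1).

\begin{lemma}\label{lem:slots}
A basis $B$ with $d(B)=H+|t|-m$ yields a plan of value at least $\sum_if_i(t_i)+\pi(B)$. For the threshold and size of the plan in Lemma~\ref{lem:thr}, some such basis makes this expression equal to the optimum.
\end{lemma}
\begin{proof}
Put $h_i=|B_i|$ and $l_i=t_i-d(B_i)\ge0$. The condition on $d(B)$ says that $|h|+|l|=m$. The nominal utility $u_i$ is the size of the union of $\{1,\dots,t_i\}$ and the slots in $B_i$. Since $\delta_i$ is nonincreasing, $f_i(u_i)\ge f_i(t_i)+\pi(B_i)$. If $B_i$ consists of the first $h_i$ slots of $i$, then equality holds and $u_i=\max\{c_ih_i,t_i\}$.
\end{proof}

It remains to find a most profitable basis of a given weight.

\subsection{A Zero-Sum Lemma}

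We use Kneser's theorem in the following form \cite{TV}. If $R_1,\dots,R_r$ are nonempty subsets of a finite abelian group and $K$ is the stabilizer of their sum, then
\[
\Big|\Big(\sum_jR_j\Big)/K\Big|\ge1+\sum_j\big(|R_j/K|-1\big).
\]

\begin{lemma}\label{lem:zero}
Let $S_1,\dots,S_r\subseteq\{-c,\dots,c\}$ each contain $0$. Suppose that $\sum_js_j=0$ with $s_j\in S_j$ forces all $s_j=0$. Let $P$ and $Q$ be the total numbers of positive and of negative members of these sets. Then $\min\{P,Q\}<48c$.
\end{lemma}
\begin{proof}
Suppose that $P,Q\ge48c$. Replacing two sets by their union and intersection preserves $P$, $Q$ and the hypothesis. So we may assume $S_1\supseteq S_2\supseteq\cdots$.

Let $P_j$ be the nonnegative part of $S_{8j}$, and let $Q_j$ be the nonnegative part of $-S_{8j}$. Each of these two families has at least $(48c-7c)/8\ge5c$ nonzero members in total. The eight sets $S_{8j-7},\dots,S_{8j}$ all contain $S_{8j}$. For a contradiction, it therefore suffices to find a positive integer in both the sum of four copies of every $P_j$ and the sum of four copies of every $Q_j$. By symmetry, assume $\sum_j\max P_j\ge\sum_j\max Q_j$.

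\emph{Choosing a modulus.} Let $q(a)$ be the total number of nonzero multiples of $a$ in the sets $Q_j$. Take the largest $a\le c$ with $q(a)\ge c+4c/a$; the value $a=1$ qualifies. Put
\[
R_j=\{z/a:z\in Q_j,\ a\mid z\},\qquad X_0=\sum_jR_j .
\]
We claim that $X_0$ meets every residue class modulo every positive integer $M\le c/a$. Otherwise its stabilizer in $\Z_M$ has index $e\ge2$. By the choice of $a$, we have $q(a)-q(ae)>2c/a$. A residue class modulo $e$ contains at most $2c/(ae)$ integers of $[1,c/a]$. Hence $\sum_j(|R_j\bmod e|-1)>e$, contradicting Kneser's theorem.

\emph{A progression on the $Q$ side.} Put $M_j=\max R_j$, $T=\sum_jM_j$ and $X=X_0+\sum_j\{0,M_j\}\subseteq[0,2T]$. We have $|X_0|\ge1+q(a)>c$, so $T\ge c$. Adding $\{0,M_j\}$ to a set that meets all classes modulo $M_j$ creates at least $M_j$ new members. Therefore $|X|\ge T+c+1$.

For an integer $z\in[2T-c,2T]$, the sets $X$ and $z-X$ lie in a common interval of at most $2T+c+1$ integers, so they meet. Thus $z\in X+X$. It follows that the $Q$ side represents every multiple of $a$ in $J=[a(2T-c),\,2aT]$, and these multiples are positive.

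\emph{Reaching it from the $P$ side.} Take four copies of each $\max P_j$. Their total is at least $4aT$. Any $a$ integers include a nonempty subcollection whose sum is divisible by $a$. Remove such subcollections, of at most $a$ terms each, until fewer than $a$ terms remain. The total removed moves through multiples of $a$ in steps of at most $ac$. It starts at $0$ and ends at no less than $4aT-ac\ge2aT$. So it visits $J$.
\end{proof}

\subsection{Bases of Exact Weight}

\begin{prop}\label{prop:exact}
Given a matroid on $E$, weights $d:E\to\{0,\dots,c\}$ and real profits $\pi$, we can find a most profitable basis of a prescribed weight, if one exists, in $2^{O(c)}\poly(|E|)$ steps.
\end{prop}

Perturb $\pi$ lexicographically, so that the desired basis $B$ is unique. Let $E_g$ be the set of elements of weight $g$. Consider an order of $E$ in which $\pi+\mu d$ is nonincreasing, for some real $\mu$. Call $(b,g)$ a \emph{move} if $b\in B$ is spanned by the elements of $B\cup E_g$ that precede it. Equivalently, $b$ is missing from the greedy basis of $B\cup E_g$. The \emph{value} of the move is $g-d(b)$.

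\begin{lemma}\label{lem:moves}
If $A$ is the greedy basis of $E$, there are at least $|A\setminus B|$ moves. No nonempty set of moves with distinct elements $b$ has total value zero.
\end{lemma}
\begin{proof}
The greedy basis of $B\cup E_g$ contains $(A\setminus B)\cap E_g$, so it omits at least that many elements of $B$. Summing over $g$ gives the first claim.

For the second, start from $B$ and process the given moves from the last $b$ in the order to the first. When $(b,g)$ is processed, the current basis $B'$ contains $b$ and all earlier elements of $B$. The span of $B'-b$ contains those earlier elements but not $b$. So it misses some $e\in E_g$ that precedes $b$, and $e\notin B$. Replace $b$ by $e$.

This changes the weight by the value of the move, and it does not decrease $\pi+\mu d$. If the values sum to zero, we end with a basis other than $B$ that has the same weight and at least the same profit. This contradicts uniqueness.
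\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Increase $\mu$ from $-\infty$ to $+\infty$, resolving simultaneous crossings one at a time. This gives a computable sequence of at most $|E|^2$ orders, in which consecutive orders differ by one adjacent swap. Let $P$ and $Q$ count the moves of positive and of negative value. By Lemma~\ref{lem:moves}, no move has value zero.

The first order is by increasing weight, so there $P=0$. In the last order, $Q=0$. An adjacent swap changes the greedy basis of each $B\cup E_g$ by at most one exchange. So it changes $P-Q$ by at most $2(c+1)\le4c$. Hence some order has $|P-Q|\le2c$.

For this order, apply Lemma~\ref{lem:zero} to the sets consisting of $0$ and the values of the moves at $b$, for $b\in B$. Its hypothesis holds by Lemma~\ref{lem:moves}. We obtain $|A\setminus B|\le P+Q\le100c$.

The algorithm tries every order in the sequence and computes its greedy basis $A$. It then tries every integer vector $(x_0,\dots,x_c)$ within $\ell_1$ distance $200c$ of $(|A\cap E_g|)_g$. There are $2^{O(c)}$ such vectors. For each one with the prescribed total weight, it uses (M3) to find a most profitable basis with exactly $x_g$ elements in each $E_g$, if there is one. The best basis found is $B$.
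\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Apply Proposition~\ref{prop:exact} to each of the $O(cnm)$ thresholds and each $H\le m$. By Lemma~\ref{lem:slots}, the best resulting plan is optimal.
\end{proof}

\section{Applying the Theorems}

\subsection{Symmetric Criteria}

Every criterion allowed in \cite{CVZ} is Lorenz monotone. Indeed, Lorenz dominance on integer vectors is generated by permutations, unit increases, and unit transfers from an entry to one that is smaller by at least $2$ \cite{MOA}. Their condition (C1) covers the first two operations. Their gain function conditions (G1) and (G3) cover the third. So Theorem~\ref{thm:half} optimizes all of their criteria.

Nash welfare, leximin and $p$-mean welfare for $p\le1$ are Lorenz monotone at half-integer ratios too. So are nonnegative weighted sums of the sorted utilities that put more weight on poorer agents. In each case we return the best allocation in the list.

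\subsection{Weighted Criteria}

Give agent $i$ an entitlement $w_i>0$, and let $\omega$ be a symbolic, sufficiently large number. Theorem~\ref{thm:asym} covers weighted Nash welfare, with $f_i(u)=w_i\log u$ and $f_i(0)=-\omega$. If the entitlements are integers written in unary, the required comparisons are between integers of polynomial length. The theorem likewise covers weighted $p$-means. Personal values $a_i<b_i$ with $a_i\mid b_i$ are handled by rescaling the argument of $f_i$.

Weighted leximin applies the leximin order to $(u_i/w_i)_i$. It corresponds to $f_i(u)=-\omega^{-u/w_i}$, and here the exponential factor disappears.

\begin{theorem}\label{thm:lex}
For arbitrary integer ratios and rational entitlements, all written in binary, a weighted leximin allocation can be computed in polynomial time.
\end{theorem}
\begin{proof}
Comparisons are made by collecting powers of $\omega$. The pairs $(i,u)$ are ordered primarily by increasing $(u-1)/w_i$. The pair $(j,u_j+1)$ of Lemma~\ref{lem:thr} has only $O(nm^2)$ possible values, since $u_j=c_jh_j+l_j$. Each threshold is found by binary search. So assume that we have the right pair, its threshold $t$, and the right $H$. Let $B$ be the basis formed by the first $h_i$ slots of each agent in the optimal plan.

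Put $\tau=u_j/w_j=\min_iu_i/w_i$ and $t'_i=\lfloor\tau w_i\rfloor+1$. Then $t_i\ge\tau w_i$ and $t'_i-t_i\in\{0,1\}$. Let $d'$ be the slot weights for $t'$, so that $d'-d$ takes values in $\{0,1\}$. The optimal plan leaves exactly
\[
D=|t'|-|t|-d'(B)+d(B)\ge1
\]
agents with $u_i/w_i=\tau$.

We claim that $B$ maximizes $d'$. Sorting the slots by $d$ and then by $d'$ sorts them by both weights. So some basis $B'$ maximizes both, and we may take it to consist of initial slots. With $B'$, we can raise all agents to $t$ and have $d(B')-d(B)$ goods left over. At that point $|t'|-|t|-d'(B')+d(B')$ agents are below $t'$, each by one unit. Giving them the leftover goods leaves at most $(D+d'(B)-d'(B'))^+$ agents at level $\tau$, and none below it. Optimality forces $d'(B)=d'(B')$.

The bases of maximum $d'$-weight form a matroid, whose oracle is given by the greedy algorithm. On this matroid, prescribing $d$ amounts to prescribing the number of slots with $d'\ne d$. So (M3) and Lemma~\ref{lem:slots} give an optimal plan.
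\end{proof}

\section{When the Hypotheses Fail}

\subsection{Other Common Ratios}

\begin{theorem}\label{thm:np}
Fix a real $c>1$ with $2c\notin\Z$. Computing a max Nash welfare or leximin allocation is NP-hard, even for additive valuations with values in $\{1,c\}$.
\end{theorem}
\begin{proof}
Write $\{x\}$ for the fractional part of $x$. There is $q\ge3$ with $\{qc\}<\{jc\}$ for all $0<j<q$. For rational $c$, take its denominator. For irrational $c$, the sequence $\{jc\}$ has infinitely many record minima. Put $p=\lfloor qc\rfloor$.

We reduce from exact cover by $q$-sets, with $qr$ elements and $n\ge r$ sets. Each set is an agent, and she values its elements at $c$. Add $p(n-r)$ further goods, and let all other values be $1$. Every utility has the form $jc+l$ with $0\le j\le q$ and $l\in\Z$. So no utility lies strictly between $p$ and $qc$, and a utility in $\{p,qc\}$ has $j\in\{0,q\}$.

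Let $f(u)$ be $\log u$ for Nash welfare and $-\omega^{-u}$ for leximin. Let $\ell$ be the line meeting $f$ at $p$ and $qc$, or the tangent if these coincide. Then $\ell$ is increasing, and $f\le\ell$ at all attainable utilities, with equality only at $p$ and $qc$. Total utility is at most $rqc+(n-r)p$. Therefore
\[
\sum_if(u_i)\le rf(qc)+(n-r)f(p).
\]
Equality requires every element to go to a set containing it, and every agent to hold $0$ or $q$ elements. This is an exact cover. Conversely, an exact cover attains equality.
\end{proof}

\subsection{The Dependence on $c$}

We use the following hidden-basis construction. Let $\mathcal J$ be a family of $r$-subsets of a set with more than $r$ elements, no two of which differ by a single exchange. For $J\in\mathcal J$, the $r$-sets outside $\mathcal J\setminus\{J\}$ are the bases of a matroid $M_J$. The rank of a set does not depend on $J$ unless the set belongs to $\mathcal J$, and then it reveals only whether that set is $J$. So finding a uniformly random $J$ with probability $2/3$ takes $\Omega(|\mathcal J|)$ queries.

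\begin{theorem}\label{thm:lb}
For every integer $c\ge5$, maximizing weighted Nash welfare requires $\Omega(2^c/c^3)$ value queries, even for randomized algorithms. This holds with common ratio $c$, with $c$ agents, and with the number of goods and the integer entitlements bounded by $\poly(c)$.
\end{theorem}
\begin{proof}
Let $r=\lfloor c/2\rfloor$. For a suitable $L$, the family $\mathcal J$ of $r$-sets $J\subseteq[c-1]$ with $\sum_{i\in J}(c-i)=L$ has size $\Omega(2^c/c^3)$. No two of its members differ by one exchange. Put $R=Kc^3$, where $K$ is a large integer constant.

For $i\in[c-1]$, put $U_i=i^2R$ and $w_i=U_i-i$. Agent $i$ is additive. She has value $c$ for a good $g_i$ and for $U_i/c-1$ private goods. Agent $0$ has $w_0=cr$ and the matroid $M_J$ on the goods $g_i$. There are $L$ further goods, and all unspecified marginal values are $1$. Up to an additive constant, the objective is
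\[
\sum_iu_i-\sum_i\lambda_i(u_i),\qquad\text{where }\lambda_i(u)=u-w_i-w_i\log(u/w_i).
\]
Each \emph{loss} $\lambda_i$ is convex and nonnegative, and it vanishes at $w_i$. Put $\eta=1/(6c^2R)$. Taylor expansion gives $\lambda_i(w_i\pm1)\ge\eta$ for all agents. For $i\ge1$ it also gives $\lambda_i(U_i)=1/(2R)+O(R^{-2})$, and convexity gives $\lambda_i(U_i+1)\ge\lambda_i(U_i)+\eta$.

Give agent $0$ the goods indexed by $J$. Give every other agent her remaining high valued goods, and give $c-i$ further goods to each $i\in J$. This maximizes total utility. Agents in $J\cup\{0\}$ get $w_i$, and the others get $U_i$. The total loss is
\[
(c-1-r)/(2R)+O(c/R^2)<1 .
\]

Utilities are integers, so every optimal allocation also maximizes total utility. In such an allocation, the private goods go to their agents, and agent $0$ holds the goods $g_i$ of an independent set $J'$. Each $i\notin J'\cup\{0\}$ holds $g_i$ and has utility at least $U_i$.

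If $|J'|<r$, one more agent incurs a loss of at least $\lambda_i(U_i)$. If $|J'|=r$ and $J'\ne J$, then $\sum_{i\in J'}(c-i)\ne L$. So some agent in $J'\cup\{0\}$ misses $w_i$, or some other agent exceeds $U_i$. In both cases the total loss grows by at least $\eta-O(c/R^2)$, which is positive for large $K$. Every optimal allocation therefore reveals $J$.
\end{proof}

\subsection{Personal Half-Integer Ratios}

Theorem~\ref{thm:half} does not extend to personal ratios, and Theorem~\ref{thm:asym} does not extend to half-integers.

\begin{prop}\label{prop:mixed}
With ratios $c_i\in\{3/2,2\}$, maximizing unweighted Nash welfare requires $2^{\Omega(n)}$ value queries on instances with $O(n^2)$ goods.
\end{prop}
\begin{proof}
Let $r=3j$. There are $2r$ additive agents with ratio $3/2$. Each has high value for $8j-2$ private goods and for her own pair of goods. One more agent has ratio $2$ and the matroid $M_J$ on the $4r$ paired goods, where $\mathcal J$ consists of all unions of $r$ pairs. Add $3r$ goods that everyone values at $1$.

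Give $J$ to the last agent, and three of the added goods to each agent who loses her pair. Give all other goods to the agents who value them highly. This maximizes total utility and gives everyone $4r$. By the AM--GM inequality, every max Nash welfare allocation has both properties.

Maximum total utility forces the last agent to hold a basis, and all other high valued goods to stay with their agents. An agent who keeps exactly one good of her pair has non-integer utility. So the basis is a union of pairs, and it must be $J$. Finally, $|\mathcal J|=\binom{2r}{r}$.
\end{proof}

\section{Conclusions and Future Work}

Unless $\mathrm P=\mathrm{NP}$, Nash welfare and leximin are tractable for bivalued submodular valuations with a common ratio $c$ exactly when $2c$ is an integer. At integer ratios, symmetry can be dropped at a cost of $2^{\Theta(c)}$.

Two questions remain. We do not know whether weighted Nash welfare is tractable at a fixed common ratio such as $3/2$. Also, Theorem~\ref{thm:lb} uses a non-additive agent, so the factor $2^{O(c)}$ may be avoidable when all agents are additive.

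\end{document}
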